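\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{On the rank sequence of the free distributive lattice, the Takagi function, and an asymptotic Sperner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free distributive lattice $\FD(n)$ consists of the ideals of the Boolean lattice $B_n$, ranked by size. We show that it is not rank-unimodal for any large $n$, and that the number of peaks in its rank sequence tends to infinity. This follows from a second-order formula for the logarithm of the number of ideals of size $m$, valid whenever $m/2^n$ is bounded away from $0$ and $1$. The formula involves Takagi's nowhere differentiable function. We also determine the width of $\FD(n)$ up to a factor $1+o(1)$ and show that it is asymptotic to the size of the largest rank. The proofs build on the approach of Jenssen, Malekshahian and Park to Dedekind's problem.
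\end{abstract}

\section{Introduction}

An \emph{ideal} of the Boolean lattice $B_n=(2^{[n]},\sub)$ is a family closed under taking subsets. Ordered by inclusion, the ideals form the free bounded distributive lattice $\FD(n)$. Its size $\psi(n)$ is the $n$th Dedekind number. Put $N=\binom{n}{\lfloor n/2\rfloor}$. Kleitman \cite{Kle} proved that $\log_2\psi(n)\sim N$, Kleitman and Markowsky \cite{KM} reduced the error to $O(N\log n/n)$, and Korshunov \cite{Kor} and Sapozhenko \cite{Sap} found the asymptotics of $\psi(n)$ itself. Jenssen, Malekshahian and Park \cite{JMP} refined these to an expansion of arbitrary order.

Much less is known about the shape of $\FD(n)$. The lattice is graded by size, and we write $r(n,m)$ for the number of ideals of size $m$. Equivalently, $r(n,m)$ counts the monotone Boolean functions of weight $m$. Church \cite{Chu40,Chu65} tabulated these numbers for small $n$. For $n=4$ they are
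\[
1,\,1,\,4,\,6,\,10,\,13,\,18,\,19,\,24,\,19,\,18,\,13,\,10,\,6,\,4,\,1,\,1 .
\]
Two questions are standard for a graded poset. Is the rank sequence unimodal? How does the \emph{width}, the size of a largest antichain, compare with the largest rank?

For the lattice of ideals of a product of two or three chains, the ranks are unimodal and the width equals the largest rank, by work of Stanley \cite{Sta} and Proctor \cite{Pro}. What happens for more chains is an old problem, usually associated with Stanley, and $\FD(n)$ is the case in which all the chains have two elements. See \cite{Wes,Qua} for background, and Early \cite{Ear} for a more recent approach to proving unimodality. Our first result answers the unimodality question for all large $n$.

\begin{theorem}\label{thm:peaks}
For every $K$ and all sufficiently large $n$ there are $m_0<m_1<\dots<m_{2K}$ such that
\[
r(n,m_{2i-1})>\max\{r(n,m_{2i-2}),\,r(n,m_{2i})\}\qquad(1\le i\le K).
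\]
In particular, $\FD(n)$ is not rank-unimodal for any sufficiently large $n$.
\end{theorem}

When $n$ is odd, $B_n$ has two middle layers, and two peaks can already be read off from Korshunov's description of a typical ideal. We claim no novelty for that observation. When $n$ is even, the typical ideals account for only one peak. The further peaks, for either parity, consist of a $2^{-\Theta(N/n)}$ fraction of all ideals. They are therefore invisible in the asymptotics of $\psi(n)$, and the valleys between them are shallower than the error term in \cite{KM}.

We find these peaks by estimating every rank in the bulk of the lattice. Let
\[
N_i=\binom ni,\qquad M_i=N_0+\dots+N_{i-1}+\tfrac12N_i .
\]
Thus $M_i$ is the mean size of an ideal made of all sets of size less than $i$ and a random half of the sets of size $i$. The \emph{Takagi function} is
\[
T(x)=\sum_{s\ge0}2^{-s}\|2^sx\|,
\]
where $\|x\|$ is the distance from $x$ to the nearest integer.

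\begin{theorem}\label{thm:profile}
Fix $\epsilon>0$. Let $\epsilon2^n\le m\le(1-\epsilon)2^n$, and write $m=(1-\theta)M_j+\theta M_{j+1}$ with $0\le\theta<1$. Then, uniformly in $m$,
\[
\log_2 r(n,m)=(1-\theta)N_j+\theta N_{j+1}+\left(\frac{(2j-n)^2\ln2}{2n}-2T(\theta)+o(1)\right)\frac{N_j}{n}.
\]
\end{theorem}

For example, let $n$ be even. At $m=2^{n-1}$, $2^{n-1}+\frac34N$ and $2^{n-1}+N$ (rounded to integers), the quantity $(N-\log_2r(n,m))\,n/N$ tends to $0$, $5/2$ and $2$ respectively. For odd $n$, the theorem shows that there are $2^{N-(1+o(1))N/n}$ balanced monotone Boolean functions. These functions were counted for small $n$ by Biswas and Sarkar \cite{BS}. The enumeration in \cite{KS,JMP} concerns a different statistic, the number of maximal elements of the ideal.

We next turn to the width. In general the largest rank need not give even its order of magnitude, as Canfield and Harper \cite{CH} showed for the partition lattice. For $\FD(n)$ it gives the correct asymptotics.

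\begin{theorem}\label{thm:width}
Let $\sigma_n=1$ for even $n$ and $\sigma_n=1/2$ for odd $n$. The width of $\FD(n)$ is
\[
(1+o(1))\max_m r(n,m)=(1+o(1))\,\sigma_n\sqrt{\frac{2}{\pi N}}\;\psi(n).
\]
\end{theorem}

This is an asymptotic statement, and we do not address exact equality. The harder case is that of odd $n$, where we must show that an antichain cannot draw substantially on both of the main peaks.

\subsection{Methods and related work}

The key idea of \cite{JMP} is to treat a random antichain as a perturbation of a \emph{ground state}, namely a random subset of a middle layer. Large perturbations are controlled by graph containers. Since more than two layers are involved, the containers for neighbouring pairs of layers are built together, and their cost is charged to the total vertex expansion. This develops work of Sapozhenko \cite{Sap} and Galvin \cite{Gal}, and it has since been applied to $\{0,1,2\}^n$ by Jenssen, Park and Sarantis \cite{JPS}.

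Once we prescribe the size of the ideal, a layer is no longer the right ground state. The best choice is an antichain that follows layer $j+1$ on one part of the cube and layer $j$ on the rest. We therefore build containers for all layers at once, without knowing the ground state in advance. Their total cost is $o(N/n)$ bits, which is less than the cost of an interface between two layers. The construction combines the Kleitman--Winston algorithm \cite{KW} with Sapozhenko's random sampling step.

The cheapest interface is then found by edge isoperimetry, which is where $T$ enters. The connection between $T$ and isoperimetry is known for the cube \cite{Guu} and for the Kruskal--Katona theorem \cite{FMRT}. A related extremal problem, that of the largest antichain of $B_n$ inside an ideal of given size, was studied by Duffus, Howard and Leader \cite{DHL}.

\subsection{Proof overview and structure of the paper}

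Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:cont} we define containers, state the container theorem (Theorem~\ref{thm:cont}), and bound the dimension of a container in terms of $T$. Theorems~\ref{thm:peaks} and~\ref{thm:profile} follow in Section~\ref{sec:rank}. Section~\ref{sec:width} proves Theorem~\ref{thm:width}, and is the only place where we use results of \cite{JMP}. The container theorem is proved in Section~\ref{sec:contproof}, and Section~\ref{sec:concl} lists some questions.

\subsection{A note on notation}

Asymptotics are as $n\to\infty$, and $n$ is always assumed large. Implicit constants may depend on $\epsilon$ and on other parameters described as fixed. We write $\log$ for $\log_2$. A \emph{$p$-random} subset contains each element independently with probability $p$.

\section{Preliminaries}\label{sec:prelim}

Let $L_i=\binom{[n]}i$, with $L_{<i}$ and $L_{\le i}$ the corresponding unions of layers. An \emph{edge} is a pair $y\subset x$ with $|x|=|y|+1$. We call $y$ a lower neighbour of $x$ and $x$ an upper neighbour of $y$, and we write $N^-(\cdot)$ and $N^+(\cdot)$ for these neighbourhoods. Distances are Hamming distances. Two distinct vertices have at most two common neighbours. Two vertices of one layer at distance $2$ form a \emph{Johnson pair}.

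For $I\sub B_n$ let $I^*=\{x:[n]\sm x\notin I\}$. This map reverses inclusion and takes ideals to ideals. We use the estimates $2^n=\Theta(\sqrt nN)$ and $\sum_{i\le k}\binom zi\le(3z/k)^k$ for $1\le k\le z$. We also use that at most $2^{0.95n}$ vertices have size outside $[n/3,2n/3]$.

\subsection{Isoperimetry}

The function $T$ is continuous, even and $1$-periodic. It satisfies $0\le T\le1$ and $T(2^{-s})=s2^{-s}$. It is also subadditive, because $\|\cdot\|$ is. We need the edge-isoperimetric inequality in the following form.

\begin{theorem}[Harper \cite{Har}, Hart \cite{Hart}; see \cite{Guu}]\label{thm:harper}
A set of $\theta2^h$ vertices of $B_h$ has at least $T(\theta)2^h$ edges to its complement. Equality holds for the initial segment of the binary order, which is an ideal.
\end{theorem}

The next lemma transfers this to a layer.

\begin{lemma}\label{lem:slice}
Let $|i-n/2|=O(\sqrt n)$ and let $A\sub L_i$ have density $a$. Let $\beta$ be the proportion of Johnson pairs in $L_i$ with exactly one member in $A$. Then $\beta\ge(4T(a)-o(1))/n$, uniformly in $A$.
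\end{lemma}

\begin{proof}
We may assume that $\beta\le4/n$. Let $h=\min\{i,n-i\}$ and choose $h$ disjoint pairs in $[n]$ uniformly at random. Consider the members of $L_i$ that contain exactly one element of each pair. They contain all of the remaining elements if $i>n/2$, and none of them otherwise, so they form an $h$-dimensional cube. Let $Z$ be the density of $A$ in this cube, so that $\E Z=a$. A random edge of the random cube is a uniform Johnson pair. Hence Theorem~\ref{thm:harper} gives
\[
\beta\ge\frac{2^h\,\E T(Z)}{h2^{h-1}}\ge\frac4n\,\E T(Z).
\]
As $T$ is uniformly continuous, it suffices to show that $\operatorname{Var}Z=o(1)$.

For $0\le s\le h$, let $\Phi(s)$ be the probability that $x,x'\in A$, where $(x,x')$ is uniform among the pairs in $L_i$ with $|x\sm x'|=s$. If $s<h$, form $x''$ from $x'$ by exchanging a random element of $x\cap x'$ for a random element outside $x\cup x'$. Then $(x,x'')$ is uniform with $|x\sm x''|=s+1$, and $(x',x'')$ is a uniform Johnson pair. So $|\Phi(s+1)-\Phi(s)|\le\beta$.

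Now $\E Z^2=\E\Phi(s_1)$ with $s_1\sim\mathrm{Bin}(h,1/2)$. Also $a^2=\E\Phi(s_2)$, where $s_2=|x\sm x'|$ for independent uniform $x,x'\in L_i$. Both $s_1$ and $s_2$ have mean $n/4+O(\sqrt n)$ and variance $O(n)$. Therefore $\operatorname{Var}Z\le\beta\,\E|s_1-s_2|=O(n^{-1/2})$.
\end{proof}

\subsection{The polymer model}

Let $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. For $\Gamma\sub L_{k-1}\cup L_{k+1}$, let $\partial\Gamma$ be its set of neighbours in $L_k$. A \emph{polymer} is a nonempty subset $\gamma$ of $L_{k-1}$ or of $L_{k+1}$ that is connected by Johnson pairs and has $|\partial\gamma|\ge(1+1/n)|\gamma|$. Its weight is $w(\gamma)=2^{-|\partial\gamma|}$. Two polymers are \emph{compatible} if their sets $\partial\gamma$ are disjoint.

Generate an antichain of $B_n$ as follows.
\begin{enumerate}
\item Choose $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ uniformly.
\item Choose a set of pairwise compatible polymers, with probability proportional to the product of their weights. Let $\Gamma$ be their union.
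\item Add to $\Gamma$ a $\frac12$-random subset of $L_k\sm\partial\Gamma$.
\end{enumerate}

\begin{theorem}[Jenssen, Malekshahian and Park \cite{JMP}]\label{thm:JMP}
The resulting antichain is within total variation distance $\exp(-\Omega(n^2))$ of a uniformly random antichain of $B_n$. Moreover, for each fixed $t\ge1$ and every vertex $v$,
\[
\sum_{\gamma\ni v,\ |\gamma|\ge t}w(\gamma)\le n^{O(1)}2^{-tn/2}.
\]
\end{theorem}

The first assertion is the case $\lambda=1$ of \cite[Theorem 1.7, Lemma 6.1 and Corollary 7.10]{JMP}. The second follows from the Koteck\'y--Preiss estimate in the proof of \cite[Lemma 4.1]{JMP}.

\section{Containers for ideals of a given size}\label{sec:cont}

Let $m,j,\theta$ be as in Theorem~\ref{thm:profile}. Then $|j-n/2|=O(\sqrt n)$ and $N_j=\Theta(N)$, and $N_i\sim N_j$ whenever $|i-j|=O(1)$. With $N_{-1}=N_{n+1}=0$, set
\[
S_i=\frac{N_{i-1}+N_i}{2},\qquad \kappa_i=\frac{2(n+1-2i)}{n+1}\qquad(0\le i\le n+1).
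\]
Then $N_i-N_{i-1}=\kappa_iS_i$, and $M_i-M_{i-1}=S_i$ for $1\le i\le n$. Put $\kappa=\kappa_{j+1}=O(n^{-1/2})$, and let
\[
\Lambda(x)=N_j+\kappa(x-M_j)
\]
be the line through $(M_j,N_j)$ and $(M_{j+1},N_{j+1})$. Theorem~\ref{thm:profile} is equivalent to
\begin{equation}\label{eq:goal}
\log r(n,m)=\Lambda(m)+\frac{\ln2}{8}\kappa^2N_j-2T(\theta)\frac{N_j}n+o\left(\frac Nn\right).
\end{equation}

A \emph{container} is a pair of ideals $P\sub Q$. It \emph{holds} the ideals $I$ with $P\sub I\sub Q$. We always write $C=Q\sm P$, and we use the following terms.
\begin{itemize}
\item The \emph{dimension} is $|C|$ and the \emph{centre} is $c=|P|+|C|/2$.
\item The \emph{deficit} is $D=\Lambda(c)-|C|$.
\item The \emph{degree} is the least $d$ such that every vertex of $C$ has at most $d$ upper and at most $d$ lower neighbours in $C$.
\item An edge $y\subset x$ is \emph{inner} if $x,y\in C$, and it is a \emph{gap} if $y\in P$ and $x\notin Q$. The numbers of these edges are $e$ and $g$.
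\end{itemize}
An edge $y\subset x$ is inner or a gap exactly when $\mathbf 1_P(y)\ne\mathbf 1_Q(x)$.

The following theorem is proved in Section~\ref{sec:contproof}.

\begin{theorem}\label{thm:cont}
There is a family of $2^{o(N/n)}$ containers, each of degree at most $n^{0.9}$, that together hold all but at most $2^{\Lambda(m)-Nn^{-1/4}}$ of the ideals of size $m$.
\end{theorem}

\subsection{The deficit}

We begin with an exact formula of LYM type. Let $p_i$ and $q_i$ be the densities of $P$ and $Q$ in $L_i$. There are $E_i=iN_i$ edges between $L_{i-1}$ and $L_i$. If $e_i$ of them are inner and $g_i$ are gaps, then
\begin{equation}\label{eq:pq}
p_{i-1}-q_i=\frac{g_i-e_i}{E_i}\qquad(1\le i\le n).
\end{equation}
For $0\le i\le n+1$ define
\[
(\mu_i,\,x_i)=
\begin{cases}
\big((1+\kappa/2)N_{i-1},\ 1-q_i\big)&\text{if }i\le j,\\
\big((1-\kappa/2)N_i,\ p_{i-1}\big)&\text{if }i>j.
\end{cases}
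\]

\begin{lemma}\label{lem:identity}
Every container satisfies
\begin{equation}\label{eq:identity}
D=\sum_{i=1}^n\frac{\mu_i}{E_i}(g_i-e_i)+\frac4{n+1}\sum_{i=0}^{n+1}|i-j-1|\,S_ix_i .
\end{equation}
Moreover $\frac1{2n}\le\mu_i/E_i\le\frac3n$ for $1\le i\le n$, and so
\begin{equation}\label{eq:Dlower}
D\ge\frac g{2n}-\frac{3e}n .
\end{equation}
\end{lemma}

\begin{proof}
Put $a_i=(1-\kappa/2)N_i$ and $b_i=(1+\kappa/2)N_{i-1}$, so that $b_0=a_{n+1}=0$. Then
\[
|C|-\kappa c=\sum_{i=0}^{n+1}(a_iq_i-b_ip_{i-1}).
\]
Applying this to the container $(L_{<j},L_{\le j})$ gives $N_j-\kappa M_j=\sum_{i\le j}(a_i-b_i)$. Subtracting,
\[
D=\sum_{i\le j}\big[(a_i-b_i)(1-q_i)+b_i(p_{i-1}-q_i)\big]+\sum_{i>j}\big[(b_i-a_i)p_{i-1}+a_i(p_{i-1}-q_i)\big].
\]
Since $a_i-b_i=(\kappa_i-\kappa)S_i=4(j+1-i)S_i/(n+1)$, equation \eqref{eq:pq} now gives \eqref{eq:identity}.

The sign of $a_i-b_i$ also shows that $\mu_i=\min\{a_i,b_i\}=(1+o(1))\min\{N_{i-1},N_i\}$. The bounds on $\mu_i/E_i$ follow because $E_i=\max\{i,n+1-i\}\cdot\min\{N_{i-1},N_i\}$.
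\end{proof}

\begin{lemma}\label{lem:count}
Suppose that a container has degree at most $d$, where $1\le d\le n^{0.9}$, and holds $Z\ge1$ ideals of size $m$. Put $y=m-c$. Then
\begin{equation}\label{eq:dim}
|C|=O(N),\qquad |C|=\Lambda(m)-D-\kappa y,\qquad \kappa y=O(N/\sqrt n).
\end{equation}
If $C\ne\emptyset$, then also
\begin{equation}\label{eq:count}
\log Z\le|C|-\max\left\{\frac e{5d},\ \frac{2y^2}{|C|\ln2}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda(c)\le N+|\kappa|2^n=O(N)$ and $e\le d|C|$. By \eqref{eq:Dlower}, $|C|\le O(N)+3n^{-0.1}|C|$, so $|C|=O(N)$. The rest of \eqref{eq:dim} follows from the definition of $D$ and from $|y|\le|C|/2$.

The inner edges form a bipartite graph of maximum degree at most $2d$. By K\H{o}nig's edge-colouring theorem, it has a matching of size at least $e/(2d)$. An ideal meets each edge of this matching in one of only three ways. Hence $Z\le2^{|C|}(3/4)^{e/(2d)}\le2^{|C|-e/(5d)}$. Finally, Hoeffding's inequality gives $Z\le\binom{|C|}{|C|/2+y}\le2^{|C|}\exp(-2y^2/|C|)$.
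\end{proof}

\subsection{The cost of an interface}

\begin{proposition}\label{prop:takagi}
If a container has $e=o(N)$, $D=O(N/n)$ and $c=m+o(N)$, then
\[
D\ge(2T(\theta)-o(1))N_j/n .
\]
\end{proposition}

\begin{proof}
Since $e=o(N)$, replacing $g_i-e_i$ by $g_i+e_i$ in \eqref{eq:identity} changes the right-hand side by $o(N/n)$. After this change all terms are nonnegative. Thus
\begin{equation}\label{eq:apriori}
D\ge\sum_{i=1}^n\mu_i\frac{g_i+e_i}{E_i}-o(N/n),\qquad g+e=O(N),\qquad\sum_i|i-j-1|S_ix_i=O(N).
\end{equation}

We first express $\theta$ in terms of the $x_i$. By the definition of $c$,
\[
c-M_j=\frac12\sum_{i>j}\big(q_iN_i+p_{i-1}N_{i-1}\big)-\frac12\sum_{i\le j}\big((1-q_i)N_i+(1-p_{i-1})N_{i-1}\big).
\]
Replace $q_i$ by $p_{i-1}$ in the first sum, and $p_{i-1}$ by $q_i$ in the second. By \eqref{eq:pq}, the error is $O(\sum_i\mu_i(g_i+e_i)/E_i)=O(N/n)$. Therefore
\[
c-M_j=\sum_{i>j}S_ix_i-\sum_{i\le j}S_ix_i+O(N/n).
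\]
Fix an integer $R\ge1$ and let $J=\{i:|i-j-1|\le R\}$. By \eqref{eq:apriori}, the terms with $i\notin J$ contribute $O(N/R)$, with a constant independent of $R$. For $i\in J$ we have $S_i\sim N_j$ and $\mu_i\sim N_j$. As $c-M_j=\theta N_j+o(N)$, we obtain
\begin{equation}\label{eq:theta}
\theta':=\sum_{i\in J,\ i>j}x_i-\sum_{i\in J,\ i\le j}x_i=\theta+O(1/R)+o(1).
\end{equation}

Next we claim that
\begin{equation}\label{eq:mixed}
\frac{g_i+e_i}{E_i}\ge\frac{2T(x_i)-o(1)}n\qquad(i\in J).
\end{equation}
Suppose that $i>j$, and let $(u,u')$ be a uniform Johnson pair in $L_{i-1}$. Each of $u\subset u\cup u'$ and $u'\subset u\cup u'$ is a uniform edge between $L_{i-1}$ and $L_i$. If $\mathbf 1_P(u)\ne\mathbf 1_P(u')$, then one of these edges is inner or a gap. So Lemma~\ref{lem:slice}, applied to $P\cap L_{i-1}$, gives \eqref{eq:mixed}. For $i\le j$, argue in the same way with $Q\cap L_i$ and the intersection of a Johnson pair in $L_i$, using $T(q_i)=T(1-q_i)$.

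Since $T$ is even and subadditive, $\sum_{i\in J}T(x_i)\ge T(\theta')$. By \eqref{eq:apriori} and \eqref{eq:mixed}, we have $D\ge(2T(\theta')-o(1))N_j/n$. The result follows from \eqref{eq:theta} and the uniform continuity of $T$, since $R$ is arbitrary.
\end{proof}

\section{The proofs of Theorems \ref{thm:peaks} and \ref{thm:profile}}\label{sec:rank}

\subsection{The upper bound in Theorem \ref{thm:profile}, assuming Theorem \ref{thm:cont}}

The right-hand side of \eqref{eq:goal} is at least $\Lambda(m)-(2+o(1))N/n$. By Theorem~\ref{thm:cont}, it therefore suffices to consider one container, of degree at most $d=n^{0.9}$, that holds $Z\ge2^{\Lambda(m)-3N/n}$ ideals of size $m$. We must show that $\log Z$ is at most the right-hand side of \eqref{eq:goal}.

Bounding the maximum in \eqref{eq:count} below by the average of its two terms gives
\[
D+\kappa y+\frac e{10d}+\frac{y^2}{|C|\ln2}\le\frac{3N}n .
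\]
Now $-\kappa y\le y^2/(2|C|\ln2)+O(N/n)$, and $D\ge-3e/n\ge-e/(20d)$ by \eqref{eq:Dlower}. It follows that
\[
e=O(dN/n)=o(N),\qquad y=O(N/\sqrt n),\qquad D=O(N/n).
\]
Thus Proposition~\ref{prop:takagi} applies, and $|C|\sim N_j$ by \eqref{eq:dim}. The second term of the maximum in \eqref{eq:count} now yields
\[
\log Z\le\Lambda(m)-D-\kappa y-\frac{2y^2}{|C|\ln2}\le\Lambda(m)-(2T(\theta)-o(1))\frac{N_j}n+\frac{\ln2}8\kappa^2|C|,
\]
where we maximised over $y$. This is the required bound.\qed

\subsection{The lower bound in Theorem \ref{thm:profile}}

Let $h=\lceil\log n\rceil$. Take an integer $i$ with $|i-j|\le1$, and an initial segment $W$ of the binary order on $B_h$, of density $\theta'$. The family $U=\{x:x\cap[h]\in W\}$ is an ideal of $B_n$. Consider the container
\[
P=L_{<i}\cup(L_i\cap U),\qquad Q=L_{\le i}\cup(L_{i+1}\cap U).
\]
Here $C=(L_i\sm U)\cup(L_{i+1}\cap U)$ is an antichain, so $P$ together with any subset of $C$ is an ideal.

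A uniform member of $L_i$ or $L_{i+1}$ has any given trace on $[h]$ with probability $(1+O(h/\sqrt n))2^{-h}$. This has two consequences. First, $c=M_i+(\theta'+o(1))S_{i+1}$, and as $W$ grows from $\emptyset$ to $B_h$ the centre moves from $M_i$ to $M_{i+1}$ in steps of size $O(N/n)$. Second, the gaps are the edges between $L_i$ and $L_{i+1}$ that leave $U$, so Theorem~\ref{thm:harper} gives
\[
\frac{g}{E_{i+1}}=(1+o(1))\,2^{-h}\cdot T(\theta')2^h\cdot\frac1{n-i}=\frac{2T(\theta')+o(1)}n .
\]
Apply \eqref{eq:identity} with $i$ in place of $j$. Its second sum vanishes, so
\begin{equation}\label{eq:lowerdim}
|C|=N_i+\kappa_{i+1}(c-M_i)-(2T(\theta')+o(1))N_j/n .
\end{equation}

Choose $i$ and $W$ so that $y=m-c$ satisfies
\[
y=-\frac{\ln2}4\kappa N_j+O(N/n).
\]
This is possible because the main term is $O(N/\sqrt n)$. Then $\theta'\equiv\theta+o(1)\pmod1$, so $T(\theta')=T(\theta)+o(1)$. Also $N_i+\kappa_{i+1}(c-M_i)=\Lambda(c)+O(|y|/n)$. Indeed, if $i\ne j$, then the two lines cross between $c$ and $m$, and their slopes differ by $4/(n+1)$. By Stirling's formula and \eqref{eq:lowerdim},
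\begin{align*}
\log r(n,m)\ge\log\binom{|C|}{|C|/2+y}&=|C|-\frac{2y^2}{|C|\ln2}+o(N/n)\\
&=\Lambda(m)-\kappa y-\frac{2y^2}{N_j\ln2}-2T(\theta)\frac{N_j}n+o(N/n).
\end{align*}
By our choice of $y$, this is the right-hand side of \eqref{eq:goal}.\qed

\subsection{Theorem \ref{thm:peaks}}

Let $s=2K+1$, and take $j$ with $0\le j-\lfloor n/2\rfloor<K$. We compare $m=M_j$ with $m=M_j+2^{-s}S_{j+1}$ and with $m=M_j-2^{-s}S_j$, all rounded down.

In this range the term of Theorem~\ref{thm:profile} containing $\ln 2$ is $o(N/n)$, and $|\kappa_j|,|\kappa_{j+1}|\le4K/n$. On moving from $M_j$ to either of the other two points, the linear term changes by at most $(4K+o(1))2^{-s}N/n$. The Takagi term decreases by $(2s+o(1))2^{-s}N/n$. Since $2s>4K$, the value of $r(n,\cdot)$ at $\lfloor M_j\rfloor$ exceeds its values at both flanking points. The $K$ intervals spanned by these triples are disjoint, and the theorem follows.\qed

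\section{The proof of Theorem \ref{thm:width}}\label{sec:width}

Throughout this section, $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and a \emph{ball} is a Hamming ball of radius $2$. We put
\[
\eta=\sqrt{\frac2{\pi N}},\qquad q=2^{12-n/2},
\]
and note that $Nq^2=O(n^{-1/2})$.

\subsection{Sparse ideals}

The \emph{defects} of an ideal $I$ are the members of $\Delta=\Delta^+\cup\Delta^-$, where $\Delta^+=I\sm L_{\le k}$ and $\Delta^-=L_{<k}\sm I$. Let $\cS_k$ be the set of ideals with at most six defects in every ball, and let $\P_k$ be the uniform measure on $\cS_k$.

Suppose that $I\in\cS_k$. Then $\Delta\sub L_{k-1}\cup L_{k+1}$, since otherwise some defect in $L_{k\pm2}$ would have at least $n/2$ neighbouring defects. Each defect lies in $\Omega(n^2)$ balls centred in its own layer, so $|\Delta|=O(N/n^2)$.

\begin{lemma}\label{lem:sparse}
All but $n^{O(1)}2^{-n}\psi(n)$ ideals lie in $\cS_{\lfloor n/2\rfloor}\cup\cS_{\lceil n/2\rceil}$. Moreover $|\cS_k|\sim\sigma_n\psi(n)$.
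\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the random antichain of Theorem~\ref{thm:JMP}. Suppose that a ball contains four points of $\Gamma$. Then there are at most four chosen polymers, each meeting the ball, whose sizes add up to at least $4$. The probability that given polymers are all chosen is at most the product of their weights. By Theorem~\ref{thm:JMP} and a union bound, some ball contains four points of $\Gamma$ with probability at most $2^n\cdot n^{O(1)}2^{-2n}$.

Condition on a set $\Gamma$ for which this does not happen. Each vertex of $L_{k-1}\sm\Gamma$ has at least $n/2$ upper neighbours, of which at most six are in $\partial\Gamma$. Any four such vertices therefore have at least $2n-O(1)$ upper neighbours outside $\partial\Gamma$ in total. So all four are missing from $I$ with probability $O(2^{-2n})$.

Hence, with probability $1-n^{O(1)}2^{-n}$, no ball contains four vertices of $L_{k-1}\sm I$. In that case $L_{\le k-2}\sub I$. Since $\Delta^+=\Gamma\cap L_{k+1}$, we then have $I\in\cS_k$.

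For odd $n$, the map $I\mapsto I^*$ exchanges the two families $\cS_k$. An ideal in both is determined by two sets of size $O(N/n^2)$, so there are only $2^{o(N)}=o(\psi(n))$ such ideals.
\end{proof}

Partition $\cS_k$ into \emph{classes} according to $\Delta$. The sets $\Delta$ that occur are the antichains in $L_{k-1}\cup L_{k+1}$ with at most six points in every ball. An ideal in the class of $\Delta$ contains $\partial\Delta^+$, avoids $\partial\Delta^-$, and is arbitrary on the rest of $L_k$. So the class is a Boolean lattice of dimension
\[
f=N-|\partial\Delta|=(1-O(1/n))N .
\]

For $x\in L_{k-1}\cup L_{k+1}$, let $\rho(x,\Delta)$ be the ratio of the probabilities of the defect sets $\Delta\cup\{x\}$ and $\Delta$ under $\P_k$. We set $\rho(x,\Delta)=0$ if $x\in\Delta$. A vertex $x\notin\Delta$ has at least $n/2-12$ neighbours in $L_k\sm\partial\Delta$, and so
\begin{equation}\label{eq:rho}
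\rho(x,\Delta)\le q .
\end{equation}
If no defect is within distance $4$ of $x$, then $\rho(x,\Delta)=2^{-|\partial\{x\}|}$. By \eqref{eq:rho}, exposing the vertices one at a time couples $\Delta$ inside a $q$-random subset of $L_{k-1}\cup L_{k+1}$.

\begin{lemma}\label{lem:mode}
We have $\max_mr(n,m)\ge(1-o(1))\eta|\cS_k|$.
\end{lemma}

\begin{proof}
We work under $\P_k$. Let $X=|\Delta^+|$, $Y=\sum_{x\in L_{k+1}}\rho(x,\Delta)$ and $a=N_{k+1}2^{-(k+1)}$. Then $a\le Nq$ and $|Y-a|\le qn^4|\Delta|$. The definition of $\rho$ gives $\E X=\E Y$ and $\E X(X-1)=\E XY$. Since $\E|\Delta|^2=O((Nq)^2)$ and $Nq^2=O(1)$, we get
\[
\E(X-a)^2=\E(X-a)(Y-a)+\E X=O(n^4Nq)=o(N/n^2).
\]
The same argument applies to $|\Delta^-|$.

Given $\Delta$, the variable $|I|$ is a shifted $\mathrm{Bin}(f,1/2)$ variable with mean
\begin{equation}\label{eq:mean}
M_k+|\Delta^+|-|\Delta^-|+\tfrac12\big(|\partial\Delta^+|-|\partial\Delta^-|\big).
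\end{equation}
Here $|\partial\Delta^+|$ and $|\partial\Delta^-|$ differ from $(k+1)|\Delta^+|$ and $(n-k+1)|\Delta^-|$ by at most the number of Johnson pairs in $\Delta$. That number has expectation $O(Nn^2q^2)=O(n^{3/2})$. Hence there is a deterministic integer $m$ such that \eqref{eq:mean} equals $m+o(\sqrt N)$ with probability $1-o(1)$. By the de Moivre--Laplace theorem, $\P_k(|I|=m)\ge(1-o(1))\eta$.
\end{proof}

For a family $\cA\sub\FD(n)$, write $\cA^\uparrow$ and $\cA^\downarrow$ for the up-set and the down-set that it generates in $\FD(n)$.

\begin{lemma}\label{lem:anti}
If $\cA$ is an antichain of $\FD(n)$, then $\P_k(\cA)\le(1+o(1))\eta$ and
\[
\P_k(\cA)\le5\sqrt{\min\{\P_k(\cA^\uparrow),\,\P_k(\cA^\downarrow)\}/N}+\exp(-N/9).
\]
\end{lemma}

\begin{proof}
The first bound is Sperner's theorem, applied in each class. For the second, consider an antichain of $B_f$ that generates an up-set $V$ of density $v$. By Cauchy--Schwarz, the number of edges entering $V$ is
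\[
\sum_{x\in V}(2|x|-f)\le2^f\sqrt{vf}.
\]
Each member $x$ of the antichain is the upper end of $|x|$ of these edges. At most $\exp(-f/8)2^f$ vertices have size less than $f/4$. So the antichain has density at most $4\sqrt{v/f}+\exp(-f/8)$. By symmetry the same holds with down-sets in place of up-sets. Now average over the classes and use the concavity of the square root.
\end{proof}

\subsection{The case of $n$ even}

By Lemmas~\ref{lem:sparse} and~\ref{lem:anti}, every antichain of $\FD(n)$ has size at most
\[
(1+o(1))\eta|\cS_{n/2}|+n^{O(1)}2^{-n}\psi(n)=(1+o(1))\eta\psi(n).
\]
Every rank is an antichain, so Lemma~\ref{lem:mode} completes the proof.\qed

\subsection{The case of $n$ odd}

Now let $k=(n-1)/2$. We show that $\P_{k+1}$ lies above $\P_k$ in a strong sense. The proof amplifies a probability by taking unions of independent copies, as in \cite{BT}, and then uses a second moment calculation.

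\begin{lemma}\label{lem:sep}
Fix $\delta>0$. If $\cU$ is an up-set of $\FD(n)$ with $\P_k(\cU)\ge\delta$, then $\P_{k+1}(\cU)=1-o(1)$.
\end{lemma}

\begin{proof}
For $A\sub L_k$ and $B\sub L_{k+1}$, define the ideals
\[
I(A,B)=L_{<k}\cup A\cup B\cup N^-(B),\qquad J(A,B)=L_{\le k+1}\sm\big(A\cup B\cup N^+(A)\big).
\]
By the coupling after \eqref{eq:rho}, a sample from $\P_k$ can be placed inside $I(A,B)$, where $A$ is $\frac12$-random, $B$ is $q$-random, and the two are independent. Similarly, a sample from $\P_{k+1}$ can be coupled to contain $J(A',B')$, where $A'$ is $q$-random, $B'$ is $\frac12$-random, and the two are independent.

Fix an integer $t\ge1$ and take the union of $t$ independent copies of $(A,B)$. From now on $(A,B)$ denotes this union, taken independent of $(A',B')$. Thus $A$ is $(1-2^{-t})$-random and $B$ is $q'$-random for some $q'\le tq$. As $\cU$ is an up-set,
\begin{equation}\label{eq:amplify}
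\P(I(A,B)\in\cU)\ge1-(1-\delta)^t.
\end{equation}
Put
\[
\tilde A=A\sm A',\qquad\tilde B=B\sm N^+(A'),\qquad\tilde B'=B'\sm B .
\]
Then $I(\tilde A,\tilde B)\sub J(A',\tilde B')$. We claim that $(A',\tilde B')$ and $(\tilde A,\tilde B)$ are within total variation distance $o(1)$ of $(A',B')$ and $(A,B)$ respectively. It suffices to show that the two $\chi^2$-divergences are $o(1)$.

The set $\tilde B'$ is $\frac{1-q'}2$-random and independent of $A'$. So the first divergence is $(1+q'^2)^N-1=o(1)$.

Given $A'$, the pair $(\tilde A,\tilde B)$ is distributed as $(A,B)$ conditioned on the event
\[
\cE(A')=\{A\cap A'=\emptyset,\ B\cap N^+(A')=\emptyset\}.
\]
Let $A''$ be an independent copy of $A'$. Taking the inner probabilities over $(A,B)$ only, the second divergence $\chi^2$ satisfies
\[
1+\chi^2=\E\,\frac{\P(\cE(A')\cap\cE(A''))}{\P(\cE(A'))\,\P(\cE(A''))}=\E\Big[2^{t|A'\cap A''|}(1-q')^{-|N^+(A')\cap N^+(A'')|}\Big].
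\]
For $v\in L_k$, set $c_v=|N^+(v)\cap N^+(A')|$ and $z_v=2^{t\mathbf 1_{A'}(v)}(1-q')^{-c_v}$. The quantity in square brackets is at most $\prod_{v\in A''}z_v$. We have $c_v\le n$ and $\sum_vc_v\le n^2|A'|$, and therefore
\[
\sum_v(z_v-1)\le\sum_v\big(2^{t+1}\mathbf 1_{A'}(v)+2q'c_v\big)\le2^{t+2}|A'| .
\]
Averaging first over $A''$ and then over $A'$ gives
\[
1+\chi^2\le\E\exp\big(2^{t+2}q|A'|\big)=\exp(O(Nq^2))=1+o(1).
\]
This proves the claim. Together with \eqref{eq:amplify}, it gives
\[
\P_{k+1}(\cU)\ge\P(J(A',\tilde B')\in\cU)-o(1)\ge\P(I(\tilde A,\tilde B)\in\cU)-o(1)\ge1-(1-\delta)^t-o(1).
\]
Since $t$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width} for $n$ odd]
Let $\cA$ be an antichain of $\FD(n)$ and fix $\xi>0$. Suppose that $\P_k(\cA)\ge\xi\eta$. By Lemma~\ref{lem:anti}, $\P_k(\cA^\uparrow)$ is bounded away from $0$, so $\P_{k+1}(\cA^\uparrow)=1-o(1)$ by Lemma~\ref{lem:sep}. Since $\cA^\uparrow\cap\cA^\downarrow=\cA$ and $\P_{k+1}(\cA)=o(1)$, we get $\P_{k+1}(\cA^\downarrow)=o(1)$. A second application of Lemma~\ref{lem:anti} shows that $\P_{k+1}(\cA)=o(\eta)$.

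Whether or not $\P_k(\cA)\ge\xi\eta$, we therefore have
\[
\P_k(\cA)+\P_{k+1}(\cA)\le(1+\xi+o(1))\eta .
\]
As $\xi$ is arbitrary, Lemma~\ref{lem:sparse} gives $|\cA|\le(1+o(1))\eta\psi(n)/2$. Lemma~\ref{lem:mode} provides a rank of asymptotically this size.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}\label{sec:contproof}

We return to the notation of Section~\ref{sec:cont}. The proof has three steps. We first build too many containers, and show that the relevant ones have few inner edges and few gaps. This lets us approximate them by a much smaller family. Finally we reduce the degrees of the approximations.

\subsection{Preliminaries}

A container $(P',Q')$ \emph{refines} $(P,Q)$ if $P\sub P'\sub Q'\sub Q$. The first lemma is a version of the Kleitman--Winston algorithm \cite{KW}.

\begin{lemma}\label{lem:refine}
Let $z$ be an integer and let $2\le d\le z$. The ideals held by a container $(P,Q)$ are held by a family of at most $(2d)^{2z/d}$ refinements, each of which has degree at most $d$ or dimension at most $|C|-z$.
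\end{lemma}

\begin{proof}
Given an ideal $I$ held by $(P,Q)$, start from $(P',Q')=(P,Q)$ and repeat the following step until one of the two conclusions holds. In some fixed order, take the first vertex $x\in Q'\sm P'$ that has more than $d$ lower or more than $d$ upper neighbours in $Q'\sm P'$. If $x\in I$, add all subsets of $x$ to $P'$. Otherwise remove all supersets of $x$ from $Q'$. The new pair is a refinement that holds $I$.

Either outcome reduces the dimension. One of the two, which can be designated before we look at $I$, reduces it by more than $d$. So a run has at most $z$ steps, and at most $z/d+1\le2z/d$ of them have the designated outcome. The set of these steps determines the output. Hence there are at most $\sum_{i\le2z/d}\binom zi\le(2d)^{2z/d}$ outputs.
\end{proof}

The second lemma adapts the approximation step of Sapozhenko \cite{Sap} to all layers at once. Put $X=Nn^{-1/5}\log n$.

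\begin{lemma}\label{lem:approx}
Fix $K>0$. There is a family $\cF$ of $2^{O(Nn^{-1.1})}$ containers with the following property. Every container $(P,Q)$ with degree at most $n^{3/4}$ and $e+g\le Kn^{4/5}N$ refines a member of $\cF$ of dimension at most $|C|+O(X)$.
\end{lemma}

\begin{proof}
We first find a set $S\supseteq Q$, with $|S\sm Q|=O(X)$, that has a short description.

Call a Johnson pair \emph{split} if exactly one of its members is in $P$. One of the two edges joining a split pair to its union is inner or a gap. So there are at most $n(e+g)\le Kn^{9/5}N$ split pairs.

Let $R$ be a $p$-random subset of $P$, where $p=20\ln n/n^2$. Let $G_0$ be the set of vertices that form a Johnson pair with a member of $R$. Then
\[
\E|G_0\sm P|\le pKn^{9/5}N=O(X).
\]
A vertex $y\in P$ with $n/3\le|y|\le2n/3$ lies in at least $n^2/5$ Johnson pairs. For at most $10Kn^{-1/5}N$ such vertices, at least half of these pairs are split. Each of the others is missing from $G_0$ with probability at most $(1-p)^{n^2/10}\le n^{-2}$. Hence
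\[
\E|P\sm G_0|\le10Kn^{-1/5}N+2^n/n^2+2^{0.95n}=O(X).
\]
By Markov's inequality, we can fix $R$ with $|R|\le3p2^n=O(X/n)$ and $|G_0\triangle P|=O(X)$.

Start with $G=G_0$ and $R'=\emptyset$. While some $x\in Q$ has at least $n/6$ lower neighbours outside $G$, add $x$ to $R'$ and add $N^-(x)$ to $G$. A vertex of $Q$ has at most $n^{3/4}$ lower neighbours outside $P$. Each step therefore removes at least $n/7$ vertices from $P\sm G$, and adds at most $n^{3/4}$ vertices to $G\sm P$. At the end, $|R'|=O(X/n)$ and $|G\sm P|=O(X)$.

Let $S$ be the set of vertices with fewer than $n/6$ lower neighbours outside $G$. Then $Q\sub S$. A vertex $x\in S\sm Q$ with $|x|\ge n/3$ has at least $n/6$ lower neighbours in $G$. Each of them either lies in $G\sm P$ or forms a gap with $x$. Thus
\[
|S\sm Q|\le2^{0.95n}+\frac6n\big(g+n|G\sm P|\big)=O(X).
\]
The set $S$ is determined by $R$ and $R'$, which both have size $O(X/n)$. The number of possibilities for $S$ is therefore $2^{O(X\log n/n)}=2^{O(Nn^{-1.1})}$.

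The container $(Q^*,P^*)$ has the same degree, and the same values of $e$ and $g$, as $(P,Q)$. Applying the construction to it and dualising gives a set $S'\sub P$ with $|P\sm S'|=O(X)$, again from a family of size $2^{O(Nn^{-1.1})}$. Let $P'$ be the ideal generated by $S'$, and let $Q'$ be the largest ideal contained in $S$. Then $S'\sub P'\sub P\sub Q\sub Q'\sub S$. We take $\cF$ to consist of all the pairs $(P',Q')$ that arise in this way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

\noindent\textbf{Step 1.} Apply Lemma~\ref{lem:refine} to $(\emptyset,B_n)$ with $z=2^n$ and $d=n^{3/4}$. This gives $2^{O(Nn^{-1/4}\log n)}$ containers of degree at most $n^{3/4}$ that hold all ideals. Discard those that hold no ideal of size $m$, and those of dimension less than $\Lambda(m)-Nn^{-1/5}$. We lose at most $2^{\Lambda(m)-Nn^{-1/5}/2}$ ideals of size $m$.

Consider a container that remains. By \eqref{eq:dim}, it has $e\le n^{3/4}|C|=O(n^{3/4}N)$ and $D\le2Nn^{-1/5}$. Combining \eqref{eq:Dlower} and \eqref{eq:dim}, we find that
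\[
e+g=O(n^{4/5}N)\qquad\text{and}\qquad|C|\le\Lambda(m)+O(Nn^{-1/4}).
\]

\medskip\noindent\textbf{Step 2.} By Lemma~\ref{lem:approx}, the containers that remain all refine members of a family of $2^{O(Nn^{-1.1})}$ containers of dimension at most
\[
\Lambda(m)+O(X)\le\Lambda(m)+Nn^{-1/6}.
\]

\medskip\noindent\textbf{Step 3.} Apply Lemma~\ref{lem:refine} to each member of this family, with $z=\lceil2Nn^{-1/6}\rceil$ and $d=n^{0.9}$. The logarithm of the total number of refinements is
\[
O(Nn^{-1.1})+O(Nn^{-1/6-0.9}\log n)=o(N/n).
\]
Those of degree greater than $n^{0.9}$ have dimension at most $\Lambda(m)-Nn^{-1/6}$. Together they hold at most $2^{\Lambda(m)-Nn^{-1/6}/2}$ ideals, and we discard them. Steps 1 and 3 lose fewer than $2^{\Lambda(m)-Nn^{-1/4}}$ ideals of size $m$ in total, so the containers that are left form the required family.\qed

\section{Concluding remarks}\label{sec:concl}

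The Takagi function has a cusp at every dyadic rational, so Theorem~\ref{thm:profile} produces peaks on every fixed dyadic scale near the middle of $\FD(n)$. The error term in the theorem does not let us count all the peaks.

\begin{question}
How many local maxima does the sequence $r(n,\cdot)$ have? What is the smallest even $n$ for which it is not unimodal?
\end{question}

When $m=2^{\alpha n}$ with $\alpha<1$, the relevant layers are far from the middle, and Lemma~\ref{lem:slice} no longer applies. The generalised Takagi functions of \cite{FMRT} are natural candidates to take the place of $T$ there.

\begin{question}
What is the analogue of Theorem~\ref{thm:profile} for $m=2^{\alpha n}$?
\end{question}

Finally, our arguments need many chains. They say nothing about rank-unimodality for the lattice of ideals of a product of four chains.

\end{document}
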